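\documentclass[12pt]{amsart}
\usepackage{amssymb}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}
\newcommand{\Z}{\mathbb Z}
\newcommand{\Zp}{\mathbb Z_{\geq 0}}
\newcommand{\Hc}{\mathcal H}
\newcommand{\Pc}{\mathcal P}
\newcommand{\sS}{\mathsf S}
\newcommand{\sK}{\mathsf K}
\DeclareMathOperator{\Pf}{Pf}
\DeclareMathOperator{\wt}{wt}
\DeclareMathOperator{\sgn}{sgn}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\const}{const}

\begin{document}
\title[Discrete ensembles with general weights]{Correlation Kernels for Discrete Symplectic and Orthogonal Ensembles with General Weights}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Borodin and Strahov expressed the kernels of discrete symplectic and orthogonal ensembles through the Christoffel--Darboux kernel and a correction. They assumed that the weight has a rational discrete logarithmic derivative and that certain matrices are invertible. We show that these matrices are always invertible and compute their determinants. We then drop rationality and prove bulk universality for both ensembles. The potential need only be continuous, confining, and of class $C^{1,\alpha}$ near the point of observation.
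\end{abstract}
\maketitle
\tableofcontents

\section{Introduction}
This paper is concerned with the following question. Take a weight $w$ on $\Zp$ and form the discrete symplectic and orthogonal ensembles of Borodin and Strahov \cite{BS}. To what extent are their $2\times2$ matrix kernels governed by the Christoffel--Darboux kernel $K_N$ of the same weight?

For continuous ensembles with a rational logarithmic derivative, Widom \cite{W} wrote the matrix kernels as the contribution of $K_N$ plus a bounded number of extra terms. These terms involve the inverse of a finite matrix. Controlling that inverse is the central difficulty in the proofs of universality by Deift and Gioev \cite{DG} and Shcherbina \cite{Sh}. Other methods now cover continuous ensembles with any $\beta>0$, see Bourgade, Erd\H os and Yau \cite{BEY} and Bourgade and Huang \cite{BH}.

The discrete version of Widom's formulas is the main result of \cite{BS} (Theorems 2.7 and 3.6 there). It requires $w(x-1)/w(x)$ to be rational, and it takes the invertibility of the finite matrices as a hypothesis. For classical weights, Forrester and Li \cite{FL} later constructed the symplectic skew-orthogonal polynomials, and Tierz \cite{Ti} studied contour integrals for the kernels and their local limits. The two ensembles are also the cases $\beta=4$ and $\beta=1$ of the discrete $\beta$-ensembles of Borodin, Gorin and Guionnet \cite{BGG}. In that setting global fluctuations and edge universality are known, see Borot, Gorin and Guionnet \cite{BoGG} and Guionnet and Huang \cite{GH}.

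In the bulk the lattice survives in the limit, so one cannot compare with a continuous ensemble. Pfaffian bulk limits on a lattice have been computed in solvable models, see Betea, Bouttier, Nejjar and Vuleti\'c \cite{BBNV}. For general weights, as far as we know, bulk universality was available only for $\beta=2$, see Baik, Kriecherbauer, McLaughlin and Miller \cite{BKMM}.

\begin{table}[ht]
\begin{tabular}{|l|l|l|}
\hline
Weights & Result for $\beta=1,4$ & Reference\\ \hline
rational ratio & conditional formulas for the kernels & \cite{BS}\\
classical & explicit kernels, local limits & \cite{BS,FL,Ti}\\
analytic, off-critical & global and edge fluctuations & \cite{BGG,BoGG,GH}\\
tempered & unconditional formulas & this paper\\
continuous, locally $C^{1,\alpha}$ & bulk universality & this paper\\ \hline
\end{tabular}
\medskip
\caption{Results on discrete symplectic and orthogonal ensembles.}
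\end{table}

We strengthen the result of \cite{BS} in two steps. Theorems \ref{exact4} and \ref{exact1} remove the invertibility hypothesis and give the exact number of extra terms. This step is elementary. It rests on a discrete form of an identity of Stojanovic \cite{St}, also used in \cite{Sh}. It shows, however, that without rationality there are $2N$ extra terms, so that Widom's method no longer reduces the problem.

The second step is the main one. Theorems \ref{main4} and \ref{main1} give the bulk limits of both matrix kernels for general weights, and show that the extra terms in $DS_{N4}$ and $S_{N1}$ tend to zero. We assume nothing about the number of bands, the saturated regions, or the edges. We obtain no rate of convergence.

The proof uses no asymptotics of orthogonal polynomials or of partition functions. We show that the symplectic kernels are locally bounded and that only one limit is possible. This scheme was introduced for $\beta=2$ by Lubinsky \cite{L}, and our test polynomials come from discretizing a logarithmic potential as in Totik \cite{To}. The extremal property of $K_N$, on which the case $\beta=2$ rests, is not available for a skew form. Two facts replace it. The symplectic kernel has a fixed sign on each side of the diagonal, and any spurious oscillation in its limit would give some linear statistic a negative variance.

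Sections \ref{S4} and \ref{S1} state the results, and Section \ref{Sexact} proves the exact formulas. Sections \ref{Spos}--\ref{Sdual} prove universality on a finite lattice, and Section \ref{Sinf} passes to $\Zp$.

\section{Main results for discrete symplectic ensembles}\label{S4}
Throughout, $n=2N$, $(a,b)=\sum_xa(x)b(x)$, and $a\otimes b$ has the kernel $a(x)b(y)$. For a finite set $Y\subset\Z$ put $\Delta(Y)=\prod_{y<y'}(y'-y)$, the product being over pairs in $Y$.

Let $w>0$ on $\Zp$ with $\sum w(x)x^{2n-2}<\infty$. The \emph{discrete symplectic ensemble} gives $x_1<\dots<x_N$ the probability
$$
Z_{N4}^{-1}\prod_iw(x_i)\prod_{i<j}(x_i-x_j)^2\bigl((x_i-x_j)^2-1\bigr).
$$
The \emph{unitary ensemble} gives an $n$-point set $Y$ the probability $Z_{N2}^{-1}\Delta(Y)^2\prod_{y\in Y}w(y)$. Its kernel is that of the orthogonal projection $K_N$ onto $\Hc_N=\{p\sqrt w:\deg p<n\}$.

We recall the operators of \cite{BS}. The only nonzero entries of $D_\pm$ are
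$$
D_+(x,x+1)=D_-(x+1,x)=\sqrt{w(x)/w(x+1)},
$$
and $D=D_+-D_-$. Let $W>0$ solve $W(x-1)W(x)=w(x)$ for $x\ge1$, and put $f=W/\sqrt w$. The only nonzero entries of $\epsilon$ are
$$
\epsilon(x,y)=-\epsilon(y,x)=f(x)f(y),\qquad x>y,\quad x\text{ odd},\quad y\text{ even}.
$$
They do not depend on the choice of $W$. For a basis $\{\varphi_j\}$ of $\Hc_N$ set
\begin{equation}\label{defS}
S_{N4}=\sum_{j,k}(M^{-1})_{jk}\,\varphi_j\otimes\varphi_k,\qquad M_{jk}=(\varphi_j,D\varphi_k).
\end{equation}
This is independent of the basis, and $S_{N4}D\varphi=\varphi$ for $\varphi\in\Hc_N$. By \cite[Proposition 2.3, Theorem 2.4]{BS}, $M$ is invertible and
$$
K_{N4}=\begin{bmatrix}D_+S_{N4}&-D_+S_{N4}D_-\\ S_{N4}&-S_{N4}D_-\end{bmatrix}
$$
is a correlation kernel. That is, $\mathbb E\prod_i(1+\zeta(x_i))=\sqrt{\det(I+\zeta K_{N4})}$ for finitely supported $\zeta$.

\begin{defn}
The weight $w$ is \emph{tempered} if it decays faster than any power, and $f$ and $1/f$ grow at most polynomially.
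\end{defn}

The weights of \cite{BS} are tempered. They decay at least exponentially, and rationality gives $f(x+2)/f(x)=\sqrt{w(x)w(x+2)}/w(x+1)=1+O(1/x)$.

\begin{thm}\label{exact4}
Let $w$ be tempered, let $r$ be the rank of $[D,K_N]K_N$, and write $[D,K_N]K_N=\sum_{i=1}^r\tilde\psi_i\otimes\psi_i$ with $\psi_i\in\Hc_N$.

a) The matrix $T_{ij}=\delta_{ij}+(\epsilon\psi_i,\tilde\psi_j)$ is invertible. With $Z_{N1}$ as in Section \ref{S1},
$$
\det T=\left(\frac{Z_{N1}Z_{N4}}{Z_{N2}}\right)^2,\qquad
S_{N4}=\epsilon K_N-\sum_{i,j=1}^r(T^{-1})_{ij}(\epsilon\tilde\psi_i)\otimes(K_N\epsilon\psi_j).
$$

b) Suppose that $w(x-1)/w(x)=d_1(x)/d_2(x)$ for $x\geq1$, where $d_1,d_2$ are coprime polynomials and $d_1(0)=0$. Then $r=\min\{2N,\max(\deg d_1,\deg d_2)\}$. If $w(x-1)/w(x)$ is not eventually equal to a rational function, then $r=2N$.
\end{thm}

We now let the weight vary with $N$. It need not be tempered.

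\begin{defn}\label{regular}
The weights $w(x)=\exp(-2nV_N(x/n))$ are \emph{admissible} if $V_N$ converges to a continuous function $V$ uniformly on compact subsets of $[0,\infty)$, and
$$
V_N(s)\ge(1+\delta)\log(1+s)-C
$$
with constants $\delta>0$ and $C$ independent of $N$ and $s$.
\end{defn}

Write $\Pc\sigma(s)=\int\log|s-u|\,\sigma(u)\,du$. The \emph{equilibrium density} $\rho$ minimizes
$$
\mathcal I_V(\sigma)=\int(2V-\Pc\sigma)\,\sigma
$$
among functions $0\le\sigma\le1$ on $[0,\infty)$ of integral $1$. It exists, is unique, and has compact support. Moreover, for some constant $\ell$ the continuous function $\phi=\Pc\rho-V-\ell$ satisfies
\begin{equation}\label{EL}
\rho=1\ \text{ a.e. on }\{\phi>0\},\qquad \rho=0\ \text{ a.e. on }\{\phi<0\}.
\end{equation}
The same is true on $[0,1]$ with any prescribed integral in $(0,1)$. See Dragnev and Saff \cite{DS}.

\begin{defn}\label{bulk}
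A point $t>0$ is a \emph{bulk point} if, on some neighborhood of $t$, the density $\rho$ is continuous with values in $(0,1)$ and the functions $V_N$ are bounded in $C^{1,\alpha}$ for some $\alpha\in(0,1)$.
\end{defn}

For $0<\nu<1$ and $l\in\Z$ define
$$
\sS_\nu(l)=\frac1{2\pi}\int_0^{\pi\nu}\frac{\sin l\theta}{\sin\theta}\,d\theta,\qquad
\sK_\nu(l)=\sS_\nu(l+1)-\sS_\nu(l-1)=\frac{\sin\pi\nu l}{\pi l},
$$
where $\sK_\nu(0)=\nu$.

\begin{thm}\label{main4}
Let the weights be admissible, let $t$ be a bulk point, and let $x_N$ be integers with $x_N/n\to t$. Put $\nu=\rho(t)$ and $\kappa=e^{-V'(t)}$. Fix $i,j\in\Z$ and put $l=i-j$.

a) We have
$$
\lim_{N\to\infty}K_{N4}(x_N+i,x_N+j)=
\begin{bmatrix}\sS_\nu(l+1)&-\kappa^{-1}\sS_\nu(l)\\ \kappa\,\sS_\nu(l)&-\sS_\nu(l-1)\end{bmatrix}.
$$

b) We have $K_N(x_N+i,x_N+j)\to\sK_\nu(l)$, and hence
$$
(DS_{N4}-K_N)(x_N+i,x_N+j)\to0.
$$
\end{thm}

Conjugation by a diagonal $2\times2$ matrix removes $\kappa$. So the ensemble, seen from $x_N$, converges in distribution to a translation invariant Pfaffian process on $\Z$ that depends only on $\nu$. Its density is $\nu/2$.

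\begin{rem}
Some local regularity is necessary. Doubling $w$ at the single site $x_N$ preserves admissibility, but changes the probability of a particle at $x_N$ from $p$ to $2p/(1+p)$.
\end{rem}

\section{Main results for discrete orthogonal ensembles}\label{S1}
Assume that $\sum W(x)x^{n-1}<\infty$. The \emph{discrete orthogonal ensemble} lives on the sets $Y=\{x_1<\dots<x_{n}\}$ with $x_1$ even and all $x_{i+1}-x_i$ odd. It gives $Y$ the probability $Z_{N1}^{-1}\Delta(Y)\prod_{y\in Y}W(y)$.

Define $S_{N1}$ by \eqref{defS} with $\epsilon$ in place of $D$. By \cite[Proposition 3.3, Theorem 3.4]{BS} it is well defined, and the ensemble has the correlation kernel
$$
K_{N1}=\begin{bmatrix}S_{N1}\epsilon&S_{N1}\\ \epsilon S_{N1}\epsilon-\epsilon&\epsilon S_{N1}\end{bmatrix}.
$$

\begin{thm}\label{exact1}
Let $w$ be tempered. Then $[\epsilon,K_N]K_N$ has the rank $r$ of Theorem \ref{exact4}. Write it as $\sum_{i=1}^r\tilde\eta_i\otimes\eta_i$ with $\eta_i\in\Hc_N$, and put $U_{ij}=\delta_{ij}+(D\eta_i,\tilde\eta_j)$. Then $\det U=\det T>0$, and
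$$
S_{N1}=DK_N-\sum_{i,j=1}^r(U^{-1})_{ij}(D\tilde\eta_i)\otimes(K_ND\eta_j).
$$
\end{thm}

\begin{thm}\label{main1}
In the setting of Theorem \ref{main4}, suppose that $W$ can be chosen so that
\begin{equation}\label{Wbound}
W(x)\le e^{Cn}(1+x/n)^{-(1+\delta)n}.
\end{equation}
Then
$$
\lim_{N\to\infty}K_{N1}(x_N+i,x_N+j)=
\begin{bmatrix}\sK_\nu(l)&\kappa^{-1}\bigl(\sK_\nu(l+1)-\sK_\nu(l-1)\bigr)\\ \kappa(-1)^l\,\sS_{1-\nu}(l)&\sK_\nu(l)\end{bmatrix}.
$$
In particular, $(S_{N1}-DK_N)(x_N+i,x_N+j)\to0$.
\end{thm}

\begin{rem}
Condition \eqref{Wbound} asks of $W$ the bound that Definition \ref{regular} asks of $\sqrt w$. It holds automatically if one starts from $W(x)=\exp(-nV_N(x/n))$, with $V_N$ as in that definition, and sets $w(0)=W(0)^2$.

The hypotheses on the weights also hold for the Meixner weight $(\beta)_xc^x/x!$ with $c\in(0,1)$ fixed and $\beta$ either fixed or proportional to $N$. Thus Theorems \ref{main4} and \ref{main1} apply to the two families of $z$-measures with Jack parameter $2$ in \cite[Section 4]{BS}. Weights on a finite lattice, such as those of Krawtchouk or Hahn type, are covered by Theorems \ref{finite4} and \ref{finite1}.
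\end{rem}

\section{Proofs of Theorem \ref{exact4} and Theorem \ref{exact1}}\label{Sexact}
Since $D(x,x+1)=1/(f(x)f(x+1))$, direct multiplication gives $D\epsilon=\epsilon D=I$ as matrices. For a tempered weight the elements of $\Hc_N$ decay rapidly. The operator $D$ preserves both rapid decay and polynomial growth, and $\epsilon$ takes rapidly decaying sequences to sequences of polynomial growth. Hence all sums below converge absolutely.

Write $K=K_N$, and let $D_N$ and $\epsilon_N$ be the operators $KD$ and $K\epsilon$ on $\Hc_N$. Take the basis $x^j\sqrt w$, $0\le j<n$. Its Gram determinant is $Z_{N2}$. By de Bruijn's formulas, the forms $(\cdot,D\,\cdot)$ and $(\cdot,\epsilon\,\cdot)$ have Pfaffians $Z_{N4}$ and $\pm Z_{N1}$ in this basis, see \cite[Sections 5 and 6]{BS}. Therefore
$$
\det D_N=Z_{N4}^2/Z_{N2},\qquad \det\epsilon_N=Z_{N1}^2/Z_{N2}.
$$
On $\Hc_N$ we have $D=D_N+\sum\tilde\psi_i\otimes\psi_i$. Applying $K\epsilon$ gives $\epsilon_ND_N=I-\sum(K\epsilon\tilde\psi_i)\otimes\psi_i$, so
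$$
\det\epsilon_N\det D_N=\det\bigl[\delta_{ij}-(\psi_i,\epsilon\tilde\psi_j)\bigr]=\det T.
$$

For a finitely supported $h$ put $u_i=(\psi_i,S_{N4}h)$. Then $DS_{N4}h=Kh+\sum u_j\tilde\psi_j$, whence
$$
S_{N4}h=\epsilon Kh+\sum_ju_j\,\epsilon\tilde\psi_j .
$$
Pairing with $\psi_i$ gives $\sum_jT_{ij}u_j=-(K\epsilon\psi_i,h)$. This proves Theorem \ref{exact4}, a).

The same computation with $D$ and $\epsilon$ interchanged proves the formulas of Theorem \ref{exact1}. The two ranks agree because $D$ maps $\{\varphi\in\Hc_N:D\varphi\in\Hc_N\}$ bijectively onto $\{\varphi\in\Hc_N:\epsilon\varphi\in\Hc_N\}$.

For b), set $w(-1)=0$. Then
$$
D(p\sqrt w)(x)=\sqrt{w(x)}\Bigl(p(x+1)-\frac{w(x-1)}{w(x)}p(x-1)\Bigr).
$$
So $n-r$ is the dimension of the space of polynomials $p$ of degree less than $n$ such that $w(x-1)p(x-1)=w(x)q(x)$ on $\Zp$ for some $q$ of degree less than $n$. A nonzero solution makes the ratio eventually rational. In the rational case the solutions are $p(x-1)=d_2(x)u(x)$, $q=d_1u$, where $u$ is any polynomial of degree less than $n-\max(\deg d_1,\deg d_2)$. \qed

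\section{Positivity of the symplectic kernel}\label{Spos}
In Sections \ref{Spos}--\ref{Sdual} the phase space is $X=\{0,\dots,L-1\}$, and all matrices and sums are restricted to $X$.

We identify a symplectic particle $x$ with the \emph{dimer} $\{x,x+1\}\subset X$. Let $\Omega_N$ consist of the disjoint unions of $N$ dimers. Such a union determines its dimers. The ensemble gives $Y\in\Omega_N$ the probability $\wt(Y)/Z_N$, where
$$
\wt(Y)=\Delta(Y)\prod_{\text{dimers }\{x,x+1\}\text{ of }Y}w(x),\qquad Z_N=\sum_{Y\in\Omega_N}\wt(Y).
$$
In the monomial basis \eqref{defS} reads $S_{N4}(x,y)=\sqrt{w(x)w(y)}\,s(x,y)$, where
$$
s(x,y)=\sum_{j,k}x^j(M^{-1})_{jk}y^k,\qquad M_{jk}=\sum_{x=0}^{L-2}w(x)\bigl(x^j(x+1)^k-(x+1)^jx^k\bigr).
$$
De Bruijn's formula \cite[Lemma 5.1]{BS} gives $Z_N=\Pf M$. We differentiate $\log\Pf M$ in $w(x)$ and $w(y)$, using $d\log\Pf M=\frac12\tr(M^{-1}dM)$. This shows that for $x\ne y$ the indicators of particles at $x$ and $y$ have covariance
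\begin{equation}\label{cov}
w(x)w(y)\bigl(s(x,y+1)s(x+1,y)-s(x,y)s(x+1,y+1)\bigr).
\end{equation}

Put $R_Y(x)=\prod_{u\in Y}(x-u)$. The next identity is a lattice form of a known expression for the kernel as an average of characteristic polynomials, cf.\ \cite{BS0}.

\begin{lem}
We have
\begin{equation}\label{heine}
s(x,y)=\frac{x-y}{Z_N}\sum_{Y\in\Omega_{N-1}}\wt(Y)R_Y(x)R_Y(y).
\end{equation}
\end{lem}
\begin{proof}
Add $\tau(y^jx^k-x^jy^k)$ to $M_{jk}$. The derivative of $\log\Pf M$ at $\tau=0$ is $s(x,y)$. In de Bruijn's expansion the new term acts as one more dimer $(y,x)$, of weight $\tau$. Together with $Y\in\Omega_{N-1}$ it gives the Vandermonde determinant $(x-y)R_Y(x)R_Y(y)\Delta(Y)$.
\end{proof}

Thus $S_{N4}(x,y)=(x-y)G(x,y)$, where
$$
G(x,y)=\frac{\sqrt{w(x)w(y)}}{Z_N}\sum_{Y\in\Omega_{N-1}}\wt(Y)R_Y(x)R_Y(y).
$$
Note that $G(x,\cdot)\in\Hc_N$. Since $Y$ is a union of dimers, $R_Y\ge0$ on $\Z$. Hence, by the Cauchy--Schwarz inequality,
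\begin{equation}\label{CS}
0\le G(x,y)\le\gamma(x)\gamma(y),\qquad \gamma(x):=G(x,x)^{1/2}.
\end{equation}
Off the diagonal, $G$ can be bounded by a local rearrangement of dimers.

\begin{lem}\label{local}
Let $x<y$ be in $X$. Suppose that $w(u)=w_0(u)v(u)v(u+1)$ for $x\le u<y$, where $B^{-1}\le w_0\le B$ and $v$ is positive and log-concave on $\{x,\dots,y\}$. Let $\mathcal E$ be a family of sets $Y$, membership in which depends only on $Y\setminus[x,y]$. Then
$$
v(x)v(y)\sum_{Y\in\Omega_{N-1}\cap\mathcal E}\wt(Y)R_Y(x)R_Y(y)\le C\sum_{Y\in\Omega_N\cap\mathcal E}\wt(Y),
$$
where $C$ depends only on $B$ and $y-x$.
\end{lem}
\begin{proof}
Only sets $Y$ with $x,y\notin Y$ contribute to the left side. For such $Y$ the function
$$
P(u)=v(u)\prod_{z\in Y\setminus[x,y]}|u-z|
$$
is log-concave on $\{x,\dots,y\}$, so $P(u)\ge\min(P(x),P(y))$ there. At sites $u\notin Y$ of this interval, $v(u)R_Y(u)/P(u)$ lies between two positive constants.

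If $P(x)\ge P(y)$, let $h<h'$ be the first two sites of $[x,y]$ outside $Y$. Otherwise let them be the last two. In both cases $P(h)P(h')\ge P(x)P(y)$.

The sites strictly between $h$ and $h'$ are covered by dimers of $Y$, so their number is even. Hence $Y'=Y\cup\{h,h'\}$ lies in $\Omega_N\cap\mathcal E$. The ratio $\wt(Y')/\wt(Y)$ equals $(h'-h)v(h)R_Y(h)v(h')R_Y(h')$ times $h'-h$ factors of the form $w_0^{\pm1}$. It is therefore at least a constant multiple of $v(x)R_Y(x)v(y)R_Y(y)$. Finally, each $Y'$ arises from at most $(y-x+1)^2$ sets $Y$.
\end{proof}

Taking $v$ constant and no restriction $\mathcal E$, we see that $G(x,y)=O(1)$ whenever $x\ne y$, $|x-y|$ is bounded, and the values of $w$ between $x$ and $y$ have bounded ratios.

\section{Polynomial approximation of band-limited functions}
For an integer $d\ge2$ and $0<\nu<1$ put
\begin{equation}\label{g}
g_\nu(j)=\prod_{i>d}\Bigl(1-\frac{\nu^2j^2}{i^2}\Bigr)
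=c_{\nu,d}\int_{-\pi\nu}^{\pi\nu}\cos^{2d}\Bigl(\frac\theta{2\nu}\Bigr)\cos j\theta\,d\theta ,
\end{equation}
where $c_{\nu,d}>0$. Both expressions equal $(d!)^2/\bigl(\Gamma(d+1+\nu j)\Gamma(d+1-\nu j)\bigr)$. For large $|j|$ we have $|g_\nu(j)|\asymp|\sin\pi\nu j|\,|j|^{-2d-1}$. The \emph{cell} of $x\in X$ is the interval $[x/L,(x+1)/L]$.

\begin{lem}\label{approx}
There is an absolute constant $d\geq2$ with the following property. Let $z=z_L\in X$ with $z/L\to t\in(0,1)$. Let $\tau_L:[0,1]\to[0,1]$ be measurable, with $\tau_L(s)\to\nu\in(0,1)$ as $(s,L)\to(t,\infty)$. Then for large $L$ there are real polynomials $p_L$ of degree at most $L\int\tau_L$ such that
$$
g^L(j)=p_L(z+j)\exp\bigl(-L\,\Pc\tau_L((z+j)/L)\bigr)
$$
satisfies:

a) $g^L(j)\to g_\nu(j)$ for each $j\in\Z$;

b) $|g^L(j)|\le C(1+|j|)^{-5}$, with $C$ independent of $L$ and $j$;

c) $p_L(x)=0$ if $\tau_L=1$ a.e.\ on the cell of $x$.
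\end{lem}
\begin{proof}
Put $F(u)=\int_z^u\tau_L(v/L)\,dv$ on $[0,L]$, and $H(x)=L\,\Pc\tau_L(x/L)$. For each integer $i$ in the range of $F$, let $\xi_i$ be the largest solution of $F(\xi)=i$. If $|\xi_i-z|>\sqrt L$, replace $\xi_i$ by its integer part. Put $\zeta_i=\xi_i-z$. Then $|\zeta_i|\ge|i|$, because $F$ is $1$-Lipschitz, and $\zeta_i\to i/\nu$ for fixed $i$. Define
$$
p_L(z+j)=e^{H(z)}\prod_{|i|>d}(1-j/\zeta_i).
$$
The bound on the degree is clear. If $\tau_L=1$ a.e.\ on the cell of $x$, then $|x-z|>\sqrt L+1$ and $F$ takes an integer value on $[x,x+1)$. Hence $x=\xi_i$ for some $|i|>d$, which proves c).

The function $\Lambda_j(u)=\log^+|z+j-u|-\log^+|z-u|$ vanishes at infinity and has total variation $4\log(1+|j|)$. The distribution function of $\sum_i\delta_{\xi_i}-dF$ is bounded by an absolute constant. Integration by parts gives
$$
\sum_i\Lambda_j(\xi_i)\le\int\Lambda_j\,dF+C_0\log(1+|j|)\le H(z+j)-H(z)+C_0\log(1+|j|)+2,
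$$
where $C_0$ is absolute. Each term with $|i|\le d$ equals $\log(1+|j|)+O(1)$. Hence
$$
\log|g^L(j)|\le\sum_{|i|>d}\Lambda_j(\xi_i)-H(z+j)+H(z)\le(C_0-2d-1)\log(1+|j|)+O(1).
$$
This gives b) if $d$ is large enough.

Extend $\tau_L$ by zero. For fixed $j$, the second difference of $H$ at $z+j$ is
$$
\int\log|1-u^{-2}|\;\tau_L\Bigl(\frac{z+j+u}L\Bigr)du\longrightarrow\nu\int_{\mathbb R}\log|1-u^{-2}|\,du=0.
$$
So there are real numbers $h_L$ such that, for each fixed $j$,
$$
g^L(j)=e^{h_Lj+o(1)}\prod_{|i|>d}(1-j/\zeta_i)e^{j/\zeta_i}.
$$
The last product tends to $g_\nu(j)$, since $|\zeta_i|\ge|i|$. For infinitely many $j$ of each sign we have $|g_\nu(j)|\ge c|j|^{-2d-1}$. For these $j$, part b) gives $\limsup_L h_Lj\le C\log(2+|j|)$. Therefore $h_L\to0$, and a) follows.
\end{proof}

This value of $d$ is fixed from now on.

\section{A uniqueness theorem for the limiting kernel}
\begin{prop}\label{unique}
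Let $0<\nu<1$, and let $A$ be a real antisymmetric kernel on $\Z$ with the following properties.

a) $0\le A(i,j)\le C(i-j)$ for $i\ge j$.

b) For all $i,u\in\Z$,
\begin{gather*}
\sum_jA(i,j)(-1)^jg_{1-\nu}(j-u)=0,\\
\sum_jA(i,j)\bigl(g_\nu(j+1-u)-g_\nu(j-1-u)\bigr)=g_\nu(i-u).
\end{gather*}

c) There is a positive semidefinite matrix $\mathcal C$ with bounded entries such that, for $i\ne j$,
$$
\mathcal C(i,j)=A(i,j+1)A(i+1,j)-A(i,j)A(i+1,j+1).
$$

Then $A(i,j)=\sS_\nu(i-j)$.
\end{prop}
\begin{proof}
Put $k=\pi\nu$. The kernel $\sS_\nu(i-j)$ satisfies b). Indeed, the Fourier transform of $(-1)^jg_{1-\nu}(j)$ vanishes on $[-k,k]$, which gives the first identity. Summation by parts reduces the second to $\sK_\nu*g_\nu=g_\nu$. Also, by Dirichlet's integral, $\sS_\nu(l)\to\pm\frac14$ as $l\to\pm\infty$. Put $E(i,j)=A(i,j)-\sS_\nu(i-j)$.

\emph{Step 1: only three frequencies occur.} Fix $i$ and let $e=E(i,\cdot)$. This sequence grows at most linearly. It is orthogonal to all translates of $(-1)^jg_{1-\nu}(j)$ and of $b(j)=g_\nu(j+1)-g_\nu(j-1)$.

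By \eqref{g}, the Fourier transforms of these two sequences are smooth and nonzero on $\{k<\theta<2\pi-k\}$ and on $\{0<|\theta|<k\}$, respectively. A smooth function compactly supported in one of these sets is a smooth multiple of the corresponding transform. So the distribution $\hat e$ is supported in $\{0,\pm k\}$. Consequently
$$
e(j)=e_0(j)+je_1(j),\qquad e_0,e_1\in\mathcal T:=\operatorname{span}\{1,\cos kj,\sin kj\}.
$$

\emph{Step 2: there is no linear growth.} The function $\hat b$ has a simple zero at $0$, and it vanishes together with its derivative at $\pm k$. Thus $(e,b)=0$ says that $e_1$ has mean value zero.

By a), $0\le A(i,j)/(i-j)=-e_1(j)+o(1)$ as $j\to\infty$. So the positive part of $e_1$ has mean value zero, and then so does $|e_1|$. Hence $e_1=0$.

By antisymmetry, $E$ belongs to $\mathcal T$ in each variable. Therefore
$$
E(i,j)=a\sin k(i-j)+h(i)-h(j),\qquad a\in\mathbb R,\quad h\in\mathcal T.
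$$

\emph{Step 3: there are no oscillations.} Put $v(i)=E(i+1,i)=a\sin k+h(i+1)-h(i)$. The kernel $E$ has rank at most $3$, so its Pfaffian at the points $i,i+1,j,j+1$ vanishes:
$$
E(i,j+1)E(i+1,j)-E(i,j)E(i+1,j+1)=-v(i)v(j).
$$
Substitute $A(i,j)=\frac14\sgn(i-j)+E(i,j)+o(1)$ into c). Uniformly as $|i-j|\to\infty$, we obtain
$$
\mathcal C(i,j)=-v(i)v(j)-\tfrac a2(1-\cos k)\sin(k|i-j|)+o(1).
$$
It follows that
$$
0\le\lim_{m\to\infty}\frac1{m^2}\sum_{i,j=1}^m\mathcal C(i,j)=-(a\sin k)^2,
$$
so $a=0$. Then
$$
0\le\lim_{m\to\infty}\frac1{m^2}\sum_{i,j=1}^mv(i)v(j)\,\mathcal C(i,j)=-\Bigl(\lim_{m\to\infty}\frac1m\sum_{i=1}^mv(i)^2\Bigr)^2 .
$$
As $v\in\mathcal T$, this forces $v=0$. Thus $h$ is constant and $E=0$.
\end{proof}

\section{The symplectic ensemble on a finite lattice}
Let $L\to\infty$ along a sequence, with $n/L\to\mu\in(0,1)$. Let $w(x)=\exp(-2LV_L(x/L))$, where $V_L$ converges uniformly on $[0,1]$ to a continuous function $V$. Now $\rho$ denotes the minimizer of $\mathcal I_V$ among functions $0\le\sigma\le1$ on $[0,1]$ of integral $\mu$, and $\phi$ is as in \eqref{EL}. Bulk points are defined as in Definition \ref{bulk}.

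\begin{thm}\label{finite4}
Let $t\in(0,1)$ be a bulk point, $x_L\in X$, $x_L/L\to t$, $\nu=\rho(t)$ and $\kappa=e^{-V'(t)}$. Then
$$
S_{N4}(x_L+i,x_L+j)\to\kappa\,\sS_\nu(i-j),\qquad K_N(x_L+i,x_L+j)\to\sK_\nu(i-j).
$$
\end{thm}

Choose $b>0$ so that $J=[t-2b,t+2b]\subset(0,1)$ lies in the neighborhood of Definition \ref{bulk}, and put $J_0=[t-b,t+b]$. By \eqref{EL}, $\phi=0$ on $J$. By the Arzel\`a--Ascoli theorem, $V_L'\to V'$ in $C^{\alpha/2}(J)$. In particular, $D(x,x+1)$ is bounded for $x/L\in J_0$ and tends to $\kappa^{-1}$ when $x/L\to t$.

We begin with a rough estimate of $\gamma$.

\begin{lem}\label{rough}
There are numbers $\Lambda=\Lambda_L>0$ and sites $x^\circ$ with $x^\circ/L\to t$ such that
$$
\gamma(x)\le\Lambda e^{L\phi(x/L)+o(L)}\quad\text{uniformly on }X,\qquad\gamma(x^\circ)\ge\Lambda e^{-o(L)}.
$$
\end{lem}
\begin{proof}
We use the standard large deviation argument, cf.\ Johansson \cite{J}. The functions $0\le\sigma\le1$ on $[0,1]$ form a weakly compact metrizable set. On this set $\sigma\mapsto\Pc\sigma\in C[0,1]$ is continuous, and hence so is $\mathcal I_V$.

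For $Y\in\Omega_{N-1}$ let $\sigma_Y$ be the indicator of the union of its cells. Comparing sums with integrals, we find uniformly in $Y$ and in $x\notin Y$ that
\begin{align*}
\log\wt(Y)&=\tbinom{n-2}2\log L-\tfrac12L^2\,\mathcal I_V(\sigma_Y)+o(L^2),\\
\log R_Y(x)&=(n-2)\log L+L\,\Pc\sigma_Y(x/L)+o(L).
\end{align*}
There are at most $2^L$ sets $Y$. Some sequence of them has $\sigma_Y\to\rho$: select dimers $\{2i,2i+1\}$ with local frequency $\rho$, and adjust their number by $o(L)$. Every weak limit of the $\sigma_Y$ has integral $\mu$, and the minimizer is unique. So in the ensemble with $N-1$ dimers, $\sigma_Y$ lies outside a given neighborhood of $\rho$ with probability at most $e^{-cL^2}$.

Put $\Lambda^2=(Z_{N-1}/Z_N)L^{2n-4}e^{2L\ell}$. With the expectation taken in that ensemble,
$$
\gamma(x)^2=\Lambda^2e^{2L\phi(x/L)+o(L)}\;\mathbb E\Bigl[\mathbf 1_{x\notin Y}\,e^{2L\,\Pc(\sigma_Y-\rho)(x/L)}\Bigr].
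$$
The last exponent is always $O(L)$, so the upper bound follows.

Now fix a small $a>0$. With probability tending to $1$ we have $\|\Pc(\sigma_Y-\rho)\|_\infty<a$, and, since $\rho(t)<1$, the set $Y$ misses a site with $|x/L-t|<a$. The sum of $\gamma(x)^2$ over $|x/L-t|<a$ is therefore at least $\Lambda^2e^{-3aL}$ for large $L$. Let $a\to0$ slowly.
\end{proof}

Next we correct $\rho$ so that it is in exact equilibrium with $V_L$ near $t$.

\begin{lem}\label{correct}
There are functions $\sigma_L$ supported in $J$, with $\|\sigma_L\|_\infty\to0$, and constants $\ell_L$ such that $\phi_L=\Pc(\rho+\sigma_L)-V_L-\ell_L$ vanishes on $J_0$. Moreover, $\phi_L\to\phi$ uniformly on $[0,1]$.
\end{lem}
\begin{proof}
Rescale $J$ to $[-1,1]$. Add to $(V_L-V)'$ a multiple of a fixed smooth bump supported in $J\setminus J_0$, so that the sum $h$ satisfies $\int_{-1}^1h(u)(1-u^2)^{-1/2}du=0$. Then $h\to0$ in $C^{\alpha/2}$. By the inversion formula for the finite Hilbert transform \cite[\S4.3]{Tr}, the function
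$$
\sigma_L(s)=\frac{\sqrt{1-s^2}}{\pi^2}\int_{-1}^1\frac{h(u)-h(s)}{u-s}\,\frac{du}{\sqrt{1-u^2}}
$$
satisfies $(\Pc\sigma_L)'=h$ on $(-1,1)$. The inequality $\sqrt{1-s^2}\le\sqrt{1-u^2}+\sqrt{2|s-u|}$ gives $\|\sigma_L\|_\infty\le C\|h\|_{C^{\alpha/2}}$. Since $\phi=0$ on $J_0$, both assertions follow.
\end{proof}

\begin{proof}[Proof of Theorem \ref{finite4}]
\emph{Step 1: a penalized maximum.} Each of the following quantities is $o(L)$:
\begin{itemize}
\item the two errors in Lemma \ref{rough}, and $\log L$;
\item $|n-\mu L|$, $L\|\sigma_L\|_\infty$ and $L\|\phi_L-\phi\|_\infty$;
\item $\max_x|\log D(x,x+1)|$, and the largest oscillation of $L\phi$ on a cell.
\end{itemize}
Choose $\lambda=\lambda_L=o(L)$ so that all of them are $o(\lambda)$. Let $\omega$ be the indicator of the interval of length $3b$ centered at $x_L/L$. Put
$$
\Theta(x)=\lambda\bigl(\Pc\omega(x/L)-\Pc\omega(x_L/L)\bigr)=\lambda\,\Phi\bigl((x-x_L)/L\bigr).
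$$
Here $\Phi(0)=0$ and $\Phi'(s)=\log|(2s+3b)/(2s-3b)|$. So $\Phi$ is a fixed even continuous function, strictly increasing on $[0,\infty)$ and smooth on $(-3b/2,3b/2)$. Consequently:
\begin{itemize}
\item $\Theta\ge0$, and $\Theta(x)=o(\lambda)$ if and only if $x/L\to t$;
\item $\Theta(x)\ge c\lambda$ for $|x/L-t|\ge b/2$, with a fixed $c>0$;
\item $\Theta(x+1)-\Theta(x)\to0$ uniformly for $x/L\in J_0$.
\end{itemize}

Let $Q$ be the maximum of $\gamma(x)e^{-\Theta(x)}$ over $x/L\in J_0$, and let it be attained at $x^*$. Lemma \ref{rough} gives $Q\ge\Lambda e^{-o(\lambda)}$ and $Qe^{\Theta(x^*)}\le\Lambda e^{o(\lambda)}$. Hence $x^*/L\to t$, and
\begin{equation}\label{envelope}
\gamma(x)\le Qe^{\Theta(x)}\quad(x/L\in J_0),\qquad \gamma(x)\le Qe^{L\phi(x/L)+o(\lambda)}\quad(x\in X).
\end{equation}

\emph{Step 2: test functions.} Let $z\in X$ with $z/L\to t$. Apply Lemma \ref{approx} to
$$
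\tau_L=\rho+\sigma_L-\frac\lambda L\,\omega\qquad\text{and}\qquad\tilde\tau_L=1-\rho-\sigma_L-\frac\lambda L\,\omega .
$$
For large $L$ these take values in $[0,1]$, and their limits at $t$ are $\nu$ and $1-\nu$. By the choice of $\lambda$, the resulting polynomials satisfy $\deg p_L<n$ and $\deg\tilde p_L<L-n$.

Put $\pi_L(x)=x!\,(L-1-x)!$. The sum $\sum_{x\in X}(-1)^xq(x)/\pi_L(x)$ vanishes when $\deg q\le L-2$. Counting dimensions, we get
\begin{equation}\label{perp}
\Hc_N^\perp=\Bigl\{\frac{(-1)^xq(x)}{\pi_L(x)\sqrt{w(x)}}:\ \deg q<L-n\Bigr\}.
$$
After multiplication by constants, $p_L$ and $\tilde p_L$ therefore give functions $\varphi^z\in\Hc_N$ and $\chi^z\in\Hc_N^\perp$ of the form
\begin{align*}
\varphi^z(x)&=g^L(x-z)\,e^{L\phi_L(x/L)-\Theta(x)+\Theta(z)},\\
\chi^z(x)&=(-1)^{x-z}\,\tilde g^L(x-z)\,\frac{\vartheta(x)}{\vartheta(z)}\,e^{-L\phi_L(x/L)-\Theta(x)+\Theta(z)}.
\end{align*}
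Here $\vartheta(x)=x^x(L-x)^{L-x}/\pi_L(x)$, because the indicator $\mathbf 1$ of $[0,1]$ has the potential $\Pc\mathbf 1(s)=s\log s+(1-s)\log(1-s)-1$.

By Stirling's formula, $\vartheta(x)\asymp e^L\sqrt{(L-x)/(x+1)}$, so $\vartheta(z+j)/\vartheta(z)\le C(1+|j|)$. The same formula shows that this ratio tends to $1$ for fixed $j$. Thus
\begin{equation}\label{pointwise}
\varphi^z(z+j)\to g_\nu(j),\qquad\chi^z(z+j)\to(-1)^jg_{1-\nu}(j).
\end{equation}

We claim that, for all $x\in X$,
\begin{align}
|\varphi^z(x)|+|\chi^z(x)|&\le Ce^{\Theta(z)}(1+|x-z|)^{-4},\label{dom1}\\
\bigl(|D\varphi^z(x)|+|\chi^z(x)|\bigr)\gamma(x)&\le CQe^{\Theta(z)}(1+|x-z|)^{-4}.\label{dom2}
\end{align}
Suppose first that $|x/L-t|\le3b/4$. Then $\phi_L$ vanishes at $x/L$ and $(x\pm1)/L$, and both bounds follow from Lemma \ref{approx}, b) and the first inequality in \eqref{envelope}.

For the other sites we use Lemma \ref{approx}, c). If $\varphi^z(x)\ne0$, then either the cell of $x$ meets $J$, or $\rho<1$ on a part of it of positive measure. In both cases $\phi\le0$ somewhere on the cell, so $L\phi(x/L)\le o(\lambda)$. Likewise, $\chi^z(x)\ne0$ implies $L\phi(x/L)\ge-o(\lambda)$. Since $\Theta\ge c\lambda$ at these sites, \eqref{dom1} follows.

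For \eqref{dom2} we use the second inequality in \eqref{envelope}. In $|\chi^z(x)|\gamma(x)$ the factors $e^{\pm L\phi}$ cancel. In the nonzero terms of $|D\varphi^z(x)|\gamma(x)$ they combine to at most $e^{o(\lambda)}$, and the entries of $D$ are also $e^{o(\lambda)}$. The factor $e^{-c\lambda}$ absorbs these errors, and the claim is proved.

\emph{Step 3: $Q$ is bounded.} Take $z=x^*$, so that $\gamma(z)=Qe^{\Theta(z)}$. Since $G(z,\cdot)\in\Hc_N$,
$$
\sum_j\frac{G(z,z+j)}{\gamma(z)^2}\,\chi^z(z+j)=0.
$$
By \eqref{CS} and \eqref{dom2}, the $j$th term is at most $C(1+|j|)^{-4}$ in absolute value. The term $j=0$ tends to $1$. If $\gamma(z)\to\infty$ along a subsequence, then every other term tends to $0$ by Lemma \ref{local}, which is a contradiction. Hence $Q\le\gamma(x^*)=O(1)$.

\emph{Step 4: the limit of $S_{N4}$.} For fixed $i$ we have $\Theta(x_L+i)\to0$. By \eqref{envelope}, $\limsup_L\gamma(x_L+i)$ is bounded uniformly in $i$. So every subsequence has a further subsequence along which
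$$
A(i,j)=\lim\kappa^{-1}S_{N4}(x_L+i,x_L+j)
$$
exists for all $i,j$. We check the conditions of Proposition \ref{unique}.

Condition a) follows from \eqref{CS}. Condition c) follows from \eqref{cov}, with $\mathcal C$ the limit of the covariance matrices. For b), take $z=x_L+u$ and evaluate the identities
$$
S_{N4}\chi^z=0,\qquad S_{N4}D\varphi^z=\varphi^z
$$
at $x_L+i$. By \eqref{CS} and \eqref{dom2}, the terms at $x_L+j$ are $O((1+|j|)^{-3})$ uniformly in $L$. We may therefore pass to the limit using \eqref{pointwise}, and this gives b). Hence $A(i,j)=\sS_\nu(i-j)$, which proves the first assertion.

\emph{Step 5: the limit of $K_N$.} Shift $X$ by $-x_L$ and extend all functions by zero to $\Z$. By \eqref{pointwise} and \eqref{dom1}, the functions $\varphi^{x_L+u}$ and $\chi^{x_L+u}$ converge in $\ell^2(\Z)$ to the translates by $u$ of $g_\nu(j)$ and $(-1)^jg_{1-\nu}(j)$. By \eqref{g}, these translates span dense subspaces of the range and of the null space of the projection with kernel $\sK_\nu(i-j)$. Since $\|K_N\|=1$, it follows that $K_N$ converges strongly to that projection.
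\end{proof}

\section{The orthogonal ensemble on a finite lattice}\label{Sdual}
We now exchange particles and holes. For $\beta=2$ this device appears in Borodin \cite{B} and in \cite{BKMM}.

Let $L$ be even. Then the restrictions of $D$ and $\epsilon$ to $X$ are still mutually inverse. Put $E_N=\epsilon S_{N1}\epsilon-\epsilon$. On $X$, as on $\Zp$, the other entries of $K_{N1}$ are
\begin{equation}\label{entries}
S_{N1}\epsilon=I+DE_N,\qquad\epsilon S_{N1}=I+E_ND,\qquad S_{N1}=D+DE_ND.
\end{equation}
Define the dual weight by
$$
\hat w(x)=\frac1{w(x+1)\pi_L(x)\pi_L(x+1)}\quad(x\le L-2),\qquad\hat w(L-1)=\hat w(L-2).
$$
A hat will refer to the symplectic ensemble on $X$ with this weight and $(L-n)/2$ dimers.

\begin{lem}\label{dual}
The orthogonal ensemble on $X$ is the law of the complement of the set covered by the dual ensemble. Moreover,
\begin{equation}\label{Edual}
E_N(x,y)=\frac{(-1)^{x+y}\,\hat s(x,y)}{\pi_L(x)\pi_L(y)\sqrt{w(x)w(y)}}.
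\end{equation}
\end{lem}
\begin{proof}
The parity conditions on an $n$-point set say exactly that its complement $Y$ is a union of dimers. Since $\pi_L(y)=\prod_{u\in X,\,u\ne y}|y-u|$, we have
$$
\widehat{\wt}(Y)=\frac{\Delta(Y)}{\prod_{y\in Y}W(y)\pi_L(y)}=\const\cdot\Delta(X\setminus Y)\prod_{x\in X\setminus Y}W(x).
$$
This is the first assertion.

The operator $E_N$ is antisymmetric and vanishes on $\Hc_N$, and $E_ND\chi=-\chi$ for $\chi\in\Hc_N^\perp$. So $-E_N$ is given by \eqref{defS} with a basis of $\Hc_N^\perp$ in place of a basis of $\Hc_N$. Let $\chi_p,\chi_q$ be the elements of \eqref{perp} that correspond to polynomials $p,q$. Then
$$
(\chi_p,D\chi_q)=-\sum_{x=0}^{L-2}\hat w(x)\bigl(p(x)q(x+1)-p(x+1)q(x)\bigr),
$$
and \eqref{Edual} follows.
\end{proof}

\begin{thm}\label{finite1}
In the setting of Theorem \ref{finite4}, let $L$ be even. Then $K_{N1}(x_L+i,x_L+j)$ converges to the matrix in Theorem \ref{main1}.
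\end{thm}
\begin{proof}
Multiplying $\hat w$ by $((L-1)!)^2$ does not change the kernel $\hat S(x,y)=\sqrt{\hat w(x)\hat w(y)}\,\hat s(x,y)$. By Stirling's formula, the potentials of the rescaled weight converge uniformly to $\hat V=\Pc\mathbf 1+1-V$. If the factorials are interpolated by the Gamma function, these potentials are bounded in $C^{1,\alpha}$ near $t$.

On functions of integral $\mu$ we have $\mathcal I_{\hat V}(1-\sigma)=\mathcal I_V(\sigma)+\const$. So the dual equilibrium density is $1-\rho$, and $t$ is a bulk point for it. With $l=i-j$, Theorem \ref{finite4} gives
$$
\hat S(x_L+i,x_L+j)\to\frac{1-t}{\kappa t}\,\sS_{1-\nu}(l).
$$
On the other hand, as $x/L\to t$,
$$
\frac1{\pi_L(x)^2w(x)\hat w(x)}=\frac{w(x+1)\pi_L(x+1)}{w(x)\pi_L(x)}\to\frac{\kappa^2t}{1-t}.
$$
By \eqref{Edual}, $E_N(x_L+i,x_L+j)\to\kappa(-1)^l\sS_{1-\nu}(l)$. The other three entries follow from \eqref{entries} and the identity $(-1)^l\sK_{1-\nu}(l)=\delta_{l0}-\sK_\nu(l)$.
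\end{proof}

\section{Proofs of Theorem \ref{main4} and Theorem \ref{main1}}\label{Sinf}
Let the weights be admissible, and in the orthogonal case assume \eqref{Wbound}. We regard a configuration of each of the three ensembles as a set of $n$ sites, using dimers in the symplectic case.

\begin{lem}\label{confine}
For every sufficiently large integer $m$ the following holds for all large $n$. Let $L=mn$, and let $L'>L$ be even. In each of the three ensembles on $\{0,\dots,L'-1\}$, the probability $p$ that some site $x\ge L$ is occupied is at most $e^{-n}$.
\end{lem}
\begin{proof}
Let $x'<x$ be the two largest points of a configuration $Y$, with $x\ge L$, and put $Y_0=Y\setminus\{x',x\}$. There are sites $u,u+1<2n$ outside $Y_0$ such that $Y'=Y_0\cup\{u,u+1\}$ is again a configuration. In the orthogonal case take the first dimer of the complement of $Y_0$. In the other two cases any vacant pair will do.

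We have $|R_{Y_0}(x)|\le x^{n-2}$, and similarly at $x'$. At $u$ and $u+1$ we have $|R_{Y_0}|\ge((N-1)!)^2\ge e^{-Cn}n^{n-2}$. Also $w\ge e^{-Cn}$ on $[0,2n]$. Together with Definition \ref{regular} and \eqref{Wbound}, these bounds give
$$
\mathbb P(Y)\le e^{Cn}(1+x/n)^{-\delta n}\,\mathbb P(Y'),
$$
with $C$ independent of $m$ and $L'$. For given $x$, each $Y'$ arises from at most $2nx$ sets $Y$. Summing over $x\ge mn$ proves the lemma.
\end{proof}

Fix such an $m$, so large that $[0,m)$ contains the support of $\rho$. A superscript will indicate the size of the lattice. After the change of scale $V_L(s)=V_N(ms)/m$, Theorems \ref{finite4} and \ref{finite1} apply on $\{0,\dots,L-1\}$ at the point $t/m$, with the same $\nu$ and $\kappa$. It remains to compare lattices. Let $x=x_N+i$ and $y=x_N+j$. All the errors below are uniform in $L'$.

\emph{The symplectic kernel.} Write \eqref{heine} on the lattice of size $L'$. The sets $Y\subset[0,L)$ contribute $(1-p)S_{N4}^L(x,y)$ to $S_{N4}^{L'}(x,y)$. The remaining sets contribute $O(p)$, by Lemma \ref{local} with constant $v$. Hence
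$$
S_{N4}^{L'}(x,y)=(1-p)S^L_{N4}(x,y)+O(p).
$$

\emph{The orthogonal kernel.} Insert \eqref{heine} for the dual ensemble into \eqref{Edual}. Suppose that $Y$ contains all the sites of $[L,L')$, and put $Y_0=Y\cap[0,L)$. Then
$$
R_Y(x)/\pi_{L'}(x)=R_{Y_0}(x)/\pi_L(x),
$$
and the ratio $\widehat{\wt}{}^{L'}(Y)/\widehat{\wt}{}^{L}(Y_0)$ depends neither on $Y_0$ nor on its size. By Lemma \ref{dual}, these sets contribute $(1-p)E_N^L(x,y)$.

To the remaining sets we apply Lemma \ref{local} with $w_0(u)=w(x)/w(u+1)$ and the log-concave function $v(u)=1/(\pi_{L'}(u)\sqrt{w(x)})$. They contribute $O(p)$. Hence
$$
E_N^{L'}(x,y)=(1-p)E_N^L(x,y)+O(p).
$$

\emph{The Christoffel--Darboux kernel.} Take an orthonormal basis of $\Hc_N$ on the lattice of size $L'$. Its Gram matrix on $[0,L)$ is $I-B$, where $B\ge0$. The trace of $B$ is the expected number of points of the unitary ensemble in $[L,L')$, so $\|B\|\le np$. Since $K_N^{L'}\le1$ on the diagonal, we get $K_N^{L'}(x,y)=K_N^L(x,y)+O(np)$.

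Now let $L'\to\infty$ with $N$ fixed. In the monomial basis the three kernels are built from finitely many absolutely convergent series, so they converge to their counterparts on $\Zp$. By Lemma \ref{confine}, the kernels $S_{N4}$, $E_N$ and $K_N$ on $\Zp$ therefore have the same limits as on the lattice of size $L$.

Finally, $D_+(x,x+1)\to\kappa^{-1}$. The formula for $K_{N4}$ and the identities \eqref{entries} now give all the assertions of Theorems \ref{main4} and \ref{main1}. \qed

\end{document}
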